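\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\lcom}{_{\scriptscriptstyle\bullet}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\gm}{\Gamma}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{them}{Theorem}[section]
\newtheorem{prop}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}
\newtheorem*{thfr}{Th\'eor\`eme}
\theoremstyle{definition}
\newtheorem{defn}[them]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{Prequantization in Every Degree over Differentiable Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behrend and Xu construct a central extension of an $s$-connected Lie groupoid from a 3-cocycle and an $S^1$-bundle with connection on the manifold of arrows. We extend their theorem to cocycles of every degree, with the optimal connectivity bound. We then show that every differentiable stack has finite-dimensional presentations to which the construction applies and for which it yields all prequantizations.
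\end{abstract}

\section*{Version fran\c caise abr\'eg\'ee}

Soit $\gm\toto M$ un groupo\"\i de de Lie dont les $s$-fibres sont $(n-1)$-connexes. Un $k$-cocycle de De~Rham $\alpha$ est entier d\`es que ses p\'eriodes sur les cycles port\'es par $\gm_0,\dots,\gm_p$ sont enti\`eres, o\`u $p=\lfloor k/(n+1)\rfloor$. Cette valeur de $p$ est optimale.

\begin{thfr}
Supposons que $2\le k\le 2n+1$ et que $\alpha=\omega+\eta+\cdots$ n'ait pas de composante sur $M$. Tout caract\`ere diff\'erentiel sur $\gm$, de courbure $\omega$ et normalis\'e le long des unit\'es, se prolonge de fa\c con unique en une pr\'equantification de $\alpha$ relative \`a $M$.
\end{thfr}

\begin{thfr}
Pour tout $n$, tout champ diff\'erentiable admet une pr\'esentation $\gm\toto M$ de dimension finie, \`a $s$-fibres $(n-1)$-connexes, telle que $M$ ait le type d'homotopie d'un complexe de dimension au plus $n$.
\end{thfr}

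Pour $k\ge3$ et $n=k-2$, on obtient ainsi toutes les pr\'equantifications en degr\'e $k$.

\section{Introduction}

Let $\XX$ be a differentiable stack with presentation $\gm\toto M$, and let
$$\alpha=\Omega+\omega+\eta+\cdots,\qquad \Omega\in\Omega^k(M),\quad \omega\in\Omega^{k-1}(\gm),\quad\eta\in\Omega^{k-2}(\gm_2),\ \dots$$
be a De~Rham $k$-cocycle. We ask when prequantizing $\alpha$ reduces to prequantizing the single form $\omega$ on the manifold $\gm$.

Behrend and Xu \cite[Theorem 4.6]{BX}, extending work of Weinstein and Xu \cite{WX}, treat the case where $k=3$, $\alpha=\omega+\eta$ and $\gm$ is $s$-connected. They show that an $S^1$-bundle on $\gm$ with curvature $\omega$, subject to a holonomy condition along the units, is a central extension with pseudo-curvature $\alpha$. There are three restrictions here: the degree, the connectedness of the $s$-fibres, and the vanishing of $\Omega$. The last two seem to conflict. One usually disposes of $\Omega$ by passing to an open cover of $M$, which disconnects the $s$-fibres, or to a path space, which has infinite dimension. We remove all three restrictions, in finite dimensions.

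First fix a groupoid with $(n-1)$-connected $s$-fibres. In any degree $k$, integrality and prequantization of $\alpha$ are decided on $\gm_0,\dots,\gm_p$, where
$$p=\lfloor k/(n+1)\rfloor$$
(Theorem~\ref{range}). This value is optimal for all $k$ and $n$ (Proposition~\ref{sharp}). In particular, the theorem of Behrend and Xu holds in all degrees $k\le 2n+1$ (Theorem~\ref{extend}) and fails in every higher degree. The source map is not assumed to be a fibration, and $\gm$ need not be Hausdorff. In general degree we describe a prequantization by its holonomy, a differential character in the sense of Cheeger and Simons \cite{CS}.

Next we let the presentation vary. For every $n$, every differentiable stack has a presentation whose $s$-fibres are $(n-1)$-connected and whose base has the homotopy type of a complex of dimension at most $n$ (Theorem~\ref{skeletal}). If $k\ge3$ and $n=k-2$, then $\Omega$ is always exact, and once it is removed, $\alpha$ is integer if and only if $\omega$ is. Moreover, all prequantizations of $\alpha$ come from $\gm$ (Theorem~\ref{main}). Thus every $S^1$-gerbe over every differentiable stack arises from the construction of Behrend and Xu.

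The closest later results use Lie algebroids. Crainic \cite{Cr2} prequantizes multiplicative 2-forms on $s$-simply connected groupoids. Lackman \cite{La1,La2} extends the van Est theorem of \cite{Cr1} to $S^1$-coefficients; for $(n-1)$-connected $s$-fibres this reaches integer classes of degree at most $n+1$. Laurent-Gengoux and Xu \cite{LX} study 3-cocycles $\Omega+\omega$. For compact simply connected groups, the case $k=4$ corresponds to known results on multiplicative gerbes \cite{Wa}, \cite[Lemma 4.6]{Bu}. The range $2n+1$ is modelled on the homology suspension theorem for loop spaces \cite{Wh}. Our presentations adapt Milnor's join construction \cite{Mi}. For quotients by compact groups, highly connected atlases are familiar from finite-dimensional approximations of the Borel construction \cite{BL}.

\section{Homology and cohomology}

Manifolds are finite-dimensional and second countable. They are Hausdorff unless we say otherwise, except that the arrow manifold of a Lie groupoid, and hence $\gm_p$ for $p\ge1$, need not be. The $s$-fibres are automatically Hausdorff. For stacks we refer to \cite{BX2}. A space is \emph{$n$-acyclic} if it is non-empty and its reduced integer homology vanishes in degrees $\le n$. Both ``$(-1)$-acyclic'' and ``$(-1)$-connected'' mean non-empty.

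Let $\gm\lcom$ be the nerve of $\gm\toto M$, with face maps $d_i$ and unit maps $\epsilon:M\to\gm$ and $\epsilon_2:M\to\gm_2$. Let $C$ be the total complex of the smooth singular chains $C_q(\gm_p)$. Its differential is $D=(-1)^pb+\partial$, where $b$ is the singular boundary and $\partial=\sum(-1)^id_{i*}$. Under integration, $D$ is dual to the differential $\delta=(-1)^pd+\partial$ of the De~Rham complex of $\gm\lcom$. A De~Rham cocycle is \emph{integer} if its integrals over all cycles of $C$ are integers.

We also use the normalized columns
$$N_p=\bigcap_{i=1}^p\ker d_{i*}\subset C_*(\gm_p),\qquad N_0=C_*(M).$$
They form a subcomplex $N\subset C$, and the inclusion is a quasi-isomorphism by the normalization theorem for simplicial abelian groups. The columns $N_0,\dots,N_p$ form a subcomplex $N_{\le p}$.

The next two lemmas are Vietoris-type statements for submersions; compare \cite{BL,Me}.

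\begin{lem}\label{fibrewise}
Let $f:Y\to X$ be a submersion and $W\subset Y$ an open subset. If $H_q(Y_x,W_x)=0$ for all $x\in X$ and all $q<m$, then $H_q(Y,W)=0$ for $q<m$.
\end{lem}

\begin{proof}
Let $e=\dim X$, $e+r=\dim Y$ and $S=Y\setminus W$. The orientation sheaf $o$ of $Y$ restricts to that of each fibre. Poincar\'e--Lefschetz duality \cite[V.9]{Br} gives
$$H_q(Y,W)\cong H_c^{e+r-q}(S,o),\qquad H_q(Y_x,W_x)\cong H_c^{r-q}(S_x,o).$$
The Leray spectral sequence of $S\to X$ with compact supports has $E_2^{i,j}=H^i_c(X,\mathcal H^j)$, where $\mathcal H^j$ has stalks $H_c^j(S_x,o)$. These terms vanish for $j>r-m$ by hypothesis, and for $i>e$ by dimension. Hence $H_c^l(S,o)=0$ for $l>e+r-m$.
\end{proof}

\begin{lem}\label{thicken}
Let $f:Z\to Y$ be a submersion and $V=\ker df$.
\begin{enumerate}
\item For large $l$, there are a vector bundle $\nu\to Z$ with $\nu\oplus V$ trivial and an open embedding $\nu\to Y\times\rr^l$ over $Y$.
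\item If the fibres of $f$ are $(n-1)$-acyclic, where $n\ge0$, then the relative homology $H_q(Y,Z)$ of the map $f$ vanishes for $q\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a closed embedding $j:Z\to\rr^l$ and put $\nu_z=dj(V_z)^\perp$. The map $(z,v)\mapsto(f(z),j(z)+v)$ embeds the zero section and has invertible derivative along it. It is therefore an open embedding near the zero section, and we shrink $\nu$ radially into such a neighbourhood. This proves 1.

For 2, apply Lemma~\ref{fibrewise} to $\nu\subset Y\times\rr^l\to Y$. The pair of fibres over $y$ has homology $\tilde H_{q-1}(Z_y)$ in degree $q$.
\end{proof}

\section{Skeletal presentations}

The fibres of an atlas $M\to\XX$ are the manifolds $M_x=M\times_\XX\{x\}$, for points $x$ of $\XX$. Up to diffeomorphism, they are the $s$-fibres of $M\times_\XX M\toto M$. We write $A_M$ for the Lie algebroid of this groupoid, regarded as a vector bundle. A surjective submersion $f:M'\to M$ gives an exact sequence
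\begin{equation}\label{vertical}
0\to\ker df\to A_{M'}\to f^*A_M\to0.
\end{equation}

\begin{defn}
An atlas $M\to\XX$, or the corresponding presentation, is \emph{$n$-skeletal} if its fibres are $(n-1)$-connected and $M$ is homotopy equivalent to a CW complex of dimension at most $n$.
\end{defn}

\begin{them}\label{skeletal}
Every differentiable stack has an $n$-skeletal atlas, for every $n\ge0$.
\end{them}

\begin{proof}
We use induction on $n$, for all stacks at once. For $n=0$, cover any atlas by countably many balls and take their disjoint union.

Let $n\ge1$. Choose an $(n-1)$-skeletal atlas $Y_0\to\XX$ and a $0$-skeletal atlas $Y_1\to\XX$. The fibre product $Y_0\times_\XX Y_1$ is a possibly non-Hausdorff manifold. It is thus itself a differentiable stack, presented by a countable cover by charts, and so it has an $(n-1)$-skeletal atlas
$$Z\to Y_0\times_\XX Y_1 .$$
The projections $f_i:Z\to Y_i$ are surjective submersions, and their composites to $\XX$ are 2-isomorphic. We shall thicken the double mapping cylinder of $f_0$ and $f_1$ to an atlas.

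\emph{Step 1: matching the normal bundles.} Let $\nu_i\subset Y_i\times\rr^l$ be given by Lemma~\ref{thicken} for $f_i$. Choose a vector bundle $G_i\to Y_i$ with $G_i\oplus A_{Y_i}$ trivial, and put $L_i=\nu_i\oplus f_i^*G_i$. By (\ref{vertical}), both $L_0\oplus A_Z$ and $L_1\oplus A_Z$ are trivial. Hence the bundle $E=L_0\oplus A_Z\oplus L_1$ over $Z$ satisfies
$$E\cong L_0\oplus\rr^{a_0}\cong L_1\oplus\rr^{a_1}$$
for some $a_0,a_1$. Let $E_i=\rr^l\oplus G_i\oplus\rr^{a_i}$, a vector bundle over $Y_i$. The embedding of $\nu_i$ induces an open embedding $E\to E_i$ covering $f_i$.

\emph{Step 2: gluing.} Using these embeddings, glue
$$O_0=E_0\times(-\infty,0),\qquad O=E\times\rr,\qquad O_1=E_1\times(1,\infty)$$
along $E\times(-\infty,0)$ and $E\times(1,\infty)$. Call the result $M$. It is Hausdorff: the last coordinate is a continuous function on $M$, and two points at which it takes the same value lie together in one of the three open sets.

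The three sets map to $\XX$ through $Y_0$, $Z$ and $Y_1$. These maps are 2-isomorphic on the overlaps, and there is no triple overlap, so they glue to a morphism $M\to\XX$. This is an atlas, because its restriction to each of the three sets is one.

\emph{Step 3: the homotopy type of $M$.} The manifold $M$ is homotopy equivalent to the homotopy colimit of
$$O_0\leftarrow O_0\cap O\to O\leftarrow O\cap O_1\to O_1 .$$
The bundle projections identify this, up to homotopy, with the double mapping cylinder of $Y_0\leftarrow Z\to Y_1$. All three spaces are equivalent to complexes of dimension at most $n-1$. By cellular approximation, $M$ is equivalent to a complex of dimension at most $n$.

\emph{Step 4: the fibres.} Fix a point $x$ of $\XX$ and put $F_i=(Y_i)_x$. The argument of Step~3 shows that $M_x$ is equivalent to the double mapping cylinder $P$ of $F_0\leftarrow Z_x\to F_1$. The join $J=F_0*F_1$ is the double mapping cylinder of $F_0\leftarrow F_0\times F_1\to F_1$. It is $(n-1)$-connected, since $F_0$ is $(n-2)$-connected and $F_1$ is non-empty.

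The map $g:Z_x\to F_0\times F_1$ is a base change of $Z\to Y_0\times_\XX Y_1$, so it is a submersion with $(n-2)$-connected fibres. It induces a map $P\to J$. By Mayer--Vietoris and Lemma~\ref{thicken},
$$H_q(J,P)\cong H_{q-1}(F_0\times F_1,Z_x)=0\qquad\text{for }q\le n.$$
So $P$ is $(n-1)$-acyclic. This completes the proof for $n=1$.

For $n\ge2$, the map $g$ is an open surjection with connected fibres, and it remains so after pullback to any covering space. Hence it is bijective on components and surjective on their fundamental groups. By van Kampen's theorem, $\pi_1(P)\cong\pi_1(J)=1$. The Hurewicz theorem now shows that $P$ is $(n-1)$-connected.
\end{proof}

\begin{rmk}
In particular, every Lie groupoid is Morita equivalent to the $s$-simply connected integration of a Lie algebroid. The $n$-Lie algebroid of a stack, defined in \cite[Definition 2.5.5]{La2} subject to its existence, always exists. For \'etale groupoids, the case $n=1$ is close to the classical realization of pseudogroups by foliations of open manifolds.
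\end{rmk}

\begin{cor}\label{nonH}
Lemma~\ref{fibrewise} remains true if $Y$ is not Hausdorff.
\end{cor}

\begin{proof}
Let $g:Y'\to Y$ be an $m$-skeletal atlas. For open $U\subset Y$ we have $H_q(U,g^{-1}U)=0$ for $q\le m$. Indeed, this is Lemma~\ref{thicken} if $U$ is Hausdorff. It follows for finite unions of such sets by Mayer--Vietoris, and then in general by passing to the limit. Thus $H_q(Y',g^{-1}W)\cong H_q(Y,W)$ for $q<m$, and the same holds over each $x\in X$. Now apply Lemma~\ref{fibrewise} to $Y'\to X$.
\end{proof}

We do not determine the least dimension of a skeletal atlas for a general stack. For manifolds there is a sharp bound.

\begin{prop}\label{manifold}
Let $n\ge1$. Every manifold $X$ has an $n$-skeletal atlas which is an open subset of $X\times\rr^{n+1}$, and whose fibres are complements of closed discrete subsets of $\rr^{n+1}$. The manifold $(S^{n+1})^3$ has no $n$-skeletal atlas with fibres of dimension at most $n$.
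\end{prop}

\begin{proof}
Let $e=\dim X$. Thurston's jiggling lemma \cite{Th} (see \cite[Corollary 8.12]{FPT} for open manifolds) states that a manifold with a distribution has a smooth triangulation in general position with respect to it. If the distribution has codimension $e$, this implies that no simplex of dimension at most $e$ is anywhere tangent to a non-zero vector of the distribution.

Apply this to the vertical distribution on $X\times\rr^{n+1}$. Each closed simplex of the $e$-skeleton $S$ is immersed by the projection to $X$, so it meets each fibre in a finite set. Hence $S$ meets each fibre in a closed discrete set, whose complement is $(n-1)$-connected. The complement of $S$ in $X\times\rr^{n+1}$ deformation retracts onto the dual $n$-skeleton. It is the required atlas.

Now let $X=(S^{n+1})^3$, with the standard classes $u_1,u_2,u_3\in H^{n+1}(X,\qq)$. Suppose that $f:M\to X$ is $n$-skeletal with fibres of dimension at most $n$. Then $f^*u_i=0$, and each fibre is either acyclic or a closed homology $n$-sphere. Let $U$ be the set of points with fibre of the second kind. A compact fibre has a product neighbourhood and all fibres are connected, so $U$ is open and $f$ is a fibre bundle over $U$.

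On each component of $U$, the kernel of $f^*$ in degree $n+1$ has dimension at most one, by the Gysin sequence. So $u_1$ and $u_2$ are linearly dependent there. Since $u_1^2=u_2^2=0$, we get $u_1u_2|_U=0$.

Let $\nu\subset X\times\rr^l$ be given by Lemma~\ref{thicken} for $f$, and put $W=\nu\cup(U\times\rr^l)$. The class $u_3$ vanishes on the first of these open sets and $u_1u_2$ on the second, so $u_1u_2u_3$ vanishes on $W$. But $W\to X$ is a homology isomorphism by Lemma~\ref{fibrewise}. This is a contradiction.
\end{proof}

\section{Prequantization}

\begin{defn}
Let $\alpha$ be a real $k$-cocycle on a chain complex $(K,D)$. A \emph{prequantization} of $\alpha$ on $K$ is a homomorphism $\chi:Z_{k-1}(K)\to\rr/\zz$ such that $\chi(Dc)=\alpha(c)\bmod\zz$ for all $c\in K_k$.
\end{defn}

For a De~Rham cocycle on $\gm\lcom$ we take $K=C$, unless another complex is named. If the cocycle has no component on $M$, we may also take $K=C/N_0$, and we then speak of a \emph{relative} prequantization. A prequantization of a closed form $\omega$ on the singular complex of a manifold is a \emph{differential character} with curvature $\omega$. For a 2-form, this is the holonomy of an $S^1$-bundle with connection.

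Since $\rr/\zz$ is divisible, prequantizations exist if and only if $\alpha$ takes integer values on $k$-cycles. They then form a simply transitive $\Hom(H_{k-1}(K),\rr/\zz)$-set. This has the following consequence.
\begin{quote}
$(*)$\quad Let $K'\subset K$ be a subcomplex with $H_j(K/K')=0$ for $j\le k$. Then $\alpha$ has integer periods on $K$ if and only if it has on $K'$, and restriction is a bijection between the prequantizations on $K$ and those on $K'$.
\end{quote}
Indeed, $H_k(K')\to H_k(K)$ is onto and $H_{k-1}(K')\to H_{k-1}(K)$ is bijective.

\begin{prop}\label{vanish}
Suppose that the $s$-fibres of $\gm\toto M$ are $(n-1)$-acyclic, where $n\ge0$. Then $H_q(N_p,b)=0$ for $q<np$. Consequently,
$$H_j(C/N_{\le p})=0\qquad\text{for }j<(n+1)(p+1).$$
\end{prop}

\begin{proof}
Describe a string of arrows $x_0\to\dots\to x_p$ by the composites $g_i:x_0\to x_i$. This identifies $\gm_p$ with the $p$-fold fibre product of $s:\gm\to M$. For $i\ge1$, the face map $d_i$ omits $g_i$.

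Let $r_i:\gm_p\to\gm_p$ replace $g_i$ by the unit at $x_0$, and let $\Delta_i$ be its image. The maps $r_{i*}$ are commuting idempotents on $C_*(\gm_p)$, and $\ker r_{i*}=\ker d_{i*}$. So $N_p$ is the image of the projector $\prod_i(1-r_{i*})$, and
$$N_p\cong C_*(\gm_p)\Big/\sum_iC_*(\Delta_i).$$

The exponential map of a right invariant metric along the $s$-fibres provides an open neighbourhood $T\subset\gm$ of the units such that $s:T\to M$ is diffeomorphic to a vector bundle, with the units as zero section. Put $W_i=\{g_i\in T\}$ and $W=\bigcup_i W_i$. Each intersection of some of the $W_i$ deformation retracts onto the corresponding intersection of the $\Delta_i$. By Mayer--Vietoris, $\sum C_*(\Delta_i)\to\sum C_*(W_i)$ is a quasi-isomorphism. The latter complex computes $H_*(W)$, because the $W_i$ are open. Therefore
$$H_q(N_p)\cong H_q(\gm_p,W).$$

Over $x_0\in M$, the fibre of the pair $(\gm_p,W)$ is the $p$-fold product of the pair $(s^{-1}(x_0),T_{x_0})$. As $T_{x_0}$ is contractible, this last pair has no homology in degrees below $n$. By the K\"unneth theorem, the product has none in degrees below $np$. Lemma~\ref{fibrewise} and Corollary~\ref{nonH} give the first assertion.

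The column $N_i$ thus has no homology in total degree below $(n+1)i$. Filtering $N/N_{\le p}$ by columns gives the second assertion, since $C/N$ is acyclic.
\end{proof}

\begin{them}\label{range}
Suppose that the $s$-fibres of $\gm\toto M$ are $(n-1)$-acyclic, where $n\ge0$. Let $\alpha$ be a De~Rham $k$-cocycle, and put $p=\lfloor k/(n+1)\rfloor$.
\begin{enumerate}
\item The cocycle $\alpha$ is integer if and only if $\int_\gamma\alpha\in\zz$ for all $k$-cycles $\gamma$ with components in $\gm_0,\dots,\gm_p$ only.
\item Every prequantization of $\alpha$ on $N_{\le p}$ extends uniquely to a prequantization on $C$.
\end{enumerate}
\end{them}

\begin{proof}
We have $k<(n+1)(p+1)$. By Proposition~\ref{vanish}, $(*)$ applies to $N_{\le p}\subset C$.
\end{proof}

The value of $p$ can never be lowered.

\begin{prop}\label{sharp}
Let $n\ge0$ and $p=\lfloor k/(n+1)\rfloor\ge1$. There is a proper Hausdorff Lie groupoid with $(n-1)$-connected $s$-fibres, carrying a non-integer $k$-cocycle whose components on $\gm_0,\dots,\gm_{p-1}$ vanish.
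\end{prop}

\begin{proof}
Write $k=p(n+1)+r$ and let $X=(S^{n+1})^p\times(S^1)^r$. Choose an $n$-skeletal atlas $f:M\to X$ and put $\gm=M\times_XM$. Then $f^*$ identifies the integer and De~Rham cohomology of $X$ with those of $\gm\lcom$ \cite[Proposition 2.1]{BX}. It respects products, where the De~Rham complex of $\gm\lcom$ carries the usual cup product, under which simplicial degrees add.

Let $v_1,\dots,v_p$ and $v$ be the pullbacks to $X$ of volume forms of total volume one on the spheres and on the torus. Since $H^{n+1}(M,\rr)=0$, we can write $f^*v_i=dB_i$. The cocycle $a_i=f^*v_i-\delta B_i$ has no component on $M$. Hence
$$\alpha=\tfrac12\,a_1\cup\dots\cup a_p\cup f^*v$$
has no component on $\gm_0,\dots,\gm_{p-1}$. It represents one half of a generator of $H^k(X,\zz)$.
\end{proof}

We now consider a $k$-cocycle $\alpha=\omega+\eta+\cdots$ with no component on $M$. Then $d\omega=0$ and $d\eta+\partial\omega=0$. Call a differential character $h:Z_{k-2}(\gm)\to\rr/\zz$ with curvature $\omega$ \emph{normalized} if
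\begin{equation}\label{unit}
h(\epsilon_*z)+\int_z\epsilon_2^*\eta=0\bmod\zz\qquad\text{for all }z\in Z_{k-2}(M).
\end{equation}
For $k=3$ this is the holonomy hypothesis of \cite[Theorem 4.6]{BX}. A $(k-2)$-cycle of $\gm$ is a $(k-1)$-cycle of $C/N_0$. We say that a relative prequantization $\chi$ \emph{extends} $h$ if $\chi=-h$ on these cycles. The sign is due to the fact that $D=-b$ on chains of $\gm$, modulo $N_0$.

\begin{them}\label{extend}
Suppose that the $s$-fibres of $\gm\toto M$ are $(n-1)$-acyclic and that $2\le k\le2n+1$. Let $\alpha=\omega+\eta+\cdots$ be a $k$-cocycle with no component on $M$.
\begin{enumerate}
\item Every normalized character with curvature $\omega$ extends to a unique relative prequantization of $\alpha$, and all relative prequantizations arise in this way.
\item If $\omega$ has integer periods on $\gm$, then a normalized character exists and $\alpha$ is integer.
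\end{enumerate}
For each $n\ge0$ and each $k\ge2n+2$, both assertions fail for some groupoid with $(n-1)$-connected $s$-fibres.
\end{them}

\begin{proof}
Let $\chi$ be a relative prequantization. Its restriction to $Z_{k-2}(\gm)$ is $-h$, for a character $h$ with curvature $\omega$. If $z\in Z_{k-2}(M)$, then $D\epsilon_{2*}z=\epsilon_*z$. So $h$ satisfies (\ref{unit}).

We have $C_*(\gm)=N_1\oplus\epsilon_*C_*(M)$ as complexes, and (\ref{unit}) prescribes $h$ on the second summand. A normalized character is therefore determined by its restriction to $N_1$. By Proposition~\ref{vanish}, $(*)$ applies to the subcomplex $N_{\le1}/N_0$ of $C/N_0$, which is $N_1$ with differential $-b$ and degrees raised by one. So, given a normalized $h$, there is a unique relative prequantization $\chi$ that agrees with $-h$ on $N_1$. The normalized character defined by $\chi$ must then be $h$. This proves 1.

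If $\omega$ has integer periods, choose any character $h$ with curvature $\omega$. Let $\varphi(z)$ be the left side of (\ref{unit}). Pulling back $d\eta+\partial\omega=0$ by $\epsilon_2$ gives $d\epsilon_2^*\eta+\epsilon^*\omega=0$, so $\varphi$ vanishes on boundaries. Hence $h-\varphi\circ s_*$ still has curvature $\omega$, and it is normalized. By 1, $\alpha$ has a relative prequantization, so it is integer. This proves 2.

The construction of the normalized character used no bound on $k$. If $k\ge2n+2$, the cocycle of Proposition~\ref{sharp} has $\Omega=\omega=0$, so it admits a normalized character. But it is not integer, and so it has no relative prequantization.
\end{proof}

\section{Gerbes}

We first explain how Theorem~\ref{extend} yields the groupoid structure of \cite[Theorem 4.6]{BX}. Let $\gm$ be $s$-connected and $\omega+\eta$ a 3-cocycle. Let $(R,\theta)$ be an $S^1$-bundle with connection on $\gm$, with curvature $\omega$ and normalized holonomy $h$. Let $\chi$ extend $h$.

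The bundle $\partial R=d_0^*R\otimes d_1^*R^{-1}\otimes d_2^*R$ on $\gm_2$ carries the connection $\partial\theta+\eta$. Its holonomy along a loop $\gamma$ is
$$h(\partial\gamma)+\int_\gamma\eta=-\chi(D\gamma)+\int_\gamma\eta=0.$$
So $\partial R$ has a parallel section, which is an $S^1$-equivariant multiplication on $R$. Since $\partial\eta=0$, the associator is a locally constant function $\gm_3\to S^1$. It equals $1$ at the units, because an equivariant multiplication on a single $S^1$-torsor is associative. Every component of $\gm_3$ contains a unit, so the multiplication is associative. Units and inverses then exist by equivariance, and $R$ is a central extension. Its pseudo-curvature is $\omega+\eta$, up to the sign convention for $\theta$.

Two parallel sections differ by a locally constant function on $\gm_2$. By $s$-connectedness, this function is pulled back from $M$ and is constant along orbits. Multiplication by it on $R$ is an isomorphism between the two extensions. Thus $(R,\theta)$ and $\eta$ determine the central extension up to isomorphism.

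\begin{rmk}
To reach all gerbes one must control $H^3(M,\zz)$, and exactness of $\Omega$ is not enough. Let $g:\rr P^2\times S^1\to SU(2)$ have non-zero degree mod~2, and let $U$ be a ball about the identity of $SU(2)$. Then $(y,u)\mapsto g(y)u$ is a surjective submersion from $M=\rr P^2\times S^1\times U$ to $SU(2)$. The unit volume form pulls back to an integer cocycle $\Omega$ of the associated groupoid, and $\Omega$ is exact. But the generator of $H^3(SU(2),\zz)$ is non-zero in $H^3(M,\zz)=\zz/2$, so no central extension has pseudo-curvature $\Omega$. Hence \cite[Proposition 4.5]{BX} needs a further hypothesis when $H^3(M,\zz)$ has torsion. We do not use that proposition.
\end{rmk}

Our final theorem places no condition on the stack.

\begin{them}\label{main}
Let $\XX$ be a differentiable stack and $k\ge3$. Let $\gm\toto M$ be a $(k-2)$-skeletal presentation of $\XX$, which exists by Theorem~\ref{skeletal}. Every $k$-cocycle can be written as $\delta B+\alpha$, where $B\in\Omega^{k-1}(M)$ and $\alpha=\omega+\eta+\cdots$ has no component on $M$. Moreover:
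\begin{enumerate}
\item The cocycle $\alpha$ is integer if and only if $\omega$ has integer periods on $\gm$.
\item Every prequantization of $\alpha$ is induced by the extension of a normalized character on $\gm$ with curvature $\omega$. Two such characters induce the same prequantization if and only if they differ by $\varphi\circ(t_*-s_*)$ for some $\varphi\in\Hom(H_{k-2}(M),\rr/\zz)$.
\item For $k=3$, the group of $S^1$-central extensions of $\gm\toto M$ is isomorphic to the group $H^2(\gm\lcom,S^1)$ of all $S^1$-gerbes over $\XX$. Each of these extensions is obtained by the construction above from an $S^1$-bundle with connection on $\gm$ and a 3-cocycle $\omega+\eta$.
\end{enumerate}
\end{them}

\begin{proof}
The homology and cohomology of $M$ vanish in degrees $\ge k-1$. In particular, the component on $M$ of a $k$-cocycle has a primitive $B$. With $n=k-2$ we have $k\le 2n+1$, so Theorem~\ref{extend} applies.

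1. If $\omega$ has integer periods, then $\alpha$ is integer by Theorem~\ref{extend}. Conversely, $H_k(C)\to H_k(C/N_0)$ is onto, because $H_{k-1}(M)=0$. So an integer $\alpha$ has integer periods on all $k$-cycles of $C/N_0$. These include the $(k-1)$-cycles of $\gm$.

2. We may assume that $\alpha$ is integer. By 1 and Theorem~\ref{extend}, relative prequantizations then exist. Apply the exact functor $\Hom(-,\rr/\zz)$ to
$$0\to H_{k-1}(C)\to H_{k-1}(C/N_0)\to H_{k-2}(M).$$
We see that every prequantization is induced by a relative one, and that two relative ones induce the same prequantization exactly when their difference factors through the last map. On cycles of $\gm$ this map is $t_*-s_*$. Theorem~\ref{extend} translates this into the assertion.

3. By \cite[Proposition 4.2]{BX}, there is an exact sequence
$$H^1(M,S^1)\to\{\text{$S^1$-central extensions of }\gm\toto M\}\to H^2(\gm\lcom,S^1)\to H^2(M,S^1),$$
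where $S^1$ denotes the sheaf of smooth $S^1$-valued functions. The outer groups are $H^2(M,\zz)$ and $H^3(M,\zz)$. Both vanish, since $M$ is homotopy equivalent to a graph.

Given a central extension $\pi:R\to\gm$, choose a connection $\theta$, with curvature $\omega$. The form $\partial\theta$ on $R_2$ descends to $\gm_2$, so we can define $\eta$ by $\partial\theta=-\pi^*\eta$. Then $\omega+\eta$ is a cocycle, and the multiplication of $R$ is a parallel section of $(\partial R,\partial\theta+\eta)$. Restricting this section to the units gives (\ref{unit}). So $R$ is the extension constructed from $(R,\theta)$ and $\eta$.
\end{proof}

\begin{rmk}
The same exact sequence shows that every gerbe is a central extension of any 2-skeletal presentation, hence of an $s$-simply connected groupoid. One cannot go further. If the $s$-fibres are 2-connected, Proposition~\ref{vanish} with $p=0$ shows that $H^3(\gm\lcom,\zz)\to H^3(M,\zz)$ is injective, so every central extension has zero Dixmier--Douady class.

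By Proposition~\ref{manifold}, all gerbes on a manifold $X$ are bundle gerbes over a single submersion whose fibres are complements of discrete subsets of $\rr^3$. In contrast, Murray and Stevenson \cite[Theorem 3.6]{MS} show that for simply connected $X$, a fibre bundle with connected finite-dimensional fibres carries only torsion gerbes. Skeletal atlases therefore cannot in general be locally trivial, which is why Proposition~\ref{vanish} is needed for arbitrary source maps.
\end{rmk}

\end{document}
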